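# A short proof that mean curvature flow of leaves has type I singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandrino and Radeschi proved that, in a generalized isoparametric foliation with compact leaves on a compact manifold, every finite-time singularity of the mean curvature flow of a regular leaf is a singular leaf and is of type I. We give a short proof. A weighted minimum of the distances to the strata decreases at a definite rate along the flow. This gives the type I bound directly, with a constant independent of the initial leaf, and convergence follows by integration. The bound needs neither closed leaves nor basic mean curvature.

## 1. Introduction

A *singular Riemannian foliation* $\mathcal F$ of a Riemannian manifold $M$ is a partition into connected, injectively immersed submanifolds, the *leaves*, with two properties. The tangent spaces of the leaves are spanned by smooth vector fields on $M$ tangent to the leaves, and a geodesic perpendicular to one leaf is perpendicular to every leaf it meets. Leaves of maximal dimension are *regular* and the others are *singular*. The regular leaves foliate an open set $M_{\rm reg}$.

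Let $L_x$ be the leaf through $x$, let $A_x$ be its second fundamental form at $x$, and let $H_x=\operatorname{tr}A_x$. We use the norm $|A_x|=\max_{|e|\le1}|A_x(e,e)|$; the choice of norm affects only constants. The foliation is *generalized isoparametric* if $H$ is *basic* on $M_{\rm reg}$, that is, if it projects to a vector field on each local leaf space.

**Theorem 1** (Alexandrino–Radeschi [AR, Theorem 1.1]). *Let $\mathcal F$ be a generalized isoparametric foliation with compact leaves on a compact manifold $M$. Let $\varphi_t:L_0\to M$, $t\in[0,T)$, be the maximal mean curvature flow of a regular leaf $L_0$, and put $L(t)=\varphi_t(L_0)$.*

*(a) Every $L(t)$ is a regular leaf.*

*(b) If $T<\infty$, then $L(t)$ converges in the Hausdorff distance to a singular leaf $L_T$, the maps $\varphi_t$ converge uniformly to a map onto $L_T$, and the singularity is of type I:*
$$\limsup_{t\to T^-}\ (T-t)\max_{L(t)}|A|^2<\infty .$$

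### Previous work

Pacini [P] studied the flow of orbits of compact isometry groups. Liu and Terng [LTe] proved convergence for isoparametric submanifolds of Euclidean spaces and spheres, and type I behaviour in the generic case. Koike [K] extended their work to compact symmetric spaces.

The proof of Theorem 1 in [AR] first establishes convergence. It then obtains the type I bound in three steps.

1. Trace estimates around all singular leaves near the limit, made in auxiliary flat metrics with homothety-invariant constants, produce a conical region that the flow avoids.
2. The focal distance of a leaf is bounded below. This uses the description of focal points and the curvature bound for the leaf space due to Lytchak and Thorbergsson [LTh], together with Rauch comparison.
3. The focal bound is turned into a curvature bound in the flat metric and transferred back to $M$.

Alexandrino, Cavenaghi and Gonçalves [ACG] extended the theorem to noncompact settings and reproved the basic trace estimate with a Sasaki metric. For the type I bound they still quote steps 1 and 2 from [AR]. I know of no other proof of the full theorem.

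### What is new

We deduce Theorem 1 from an estimate along a single trajectory.

**Theorem 2.** *Let $\mathcal F$ be any singular Riemannian foliation of a compact Riemannian manifold $M$. There is a constant $C=C(M,\mathcal F)$ with the following property. If $c:[0,T)\to M$ is a $C^1$ curve with $c'(t)=H_{c(t)}$ and with $\dim L_{c(t)}$ constant, then*
$$|A_{c(t)}|^2\le \frac{C}{\min\{1,\,T-t\}}\qquad\text{for all }t\in[0,T).$$

The proof consists of a scaling argument, one Jacobi field estimate, and the function $\rho$ of Section 3. It uses no curvature of the leaf space, no analysis of its conjugate points, no comparison theorem and no conical neighbourhoods. Convergence needs no separate estimate.

Two ideas come from [AR]: lower-dimensional leaves attract the flow, and both $|A|^{-1}$ and $\sqrt{T-t}$ should be compared with the distance to the singular set. Scaling in the local model is used in [LTh] and [AR], and Lemma 4 is a pointwise form of the tube estimates of [AR] and [ACG]. The use of smooth upper barriers for distance functions goes back to Calabi. The simplification comes from bounding the curvature of leaves of *all* dimensions at once and letting $\rho$ select the attracting leaf at each moment.

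### Quoted results

Besides textbook Riemannian geometry, we use uniqueness of the mean curvature flow of a compact submanifold (see [S]) and the standard local model of a singular Riemannian foliation.

**Local model** (Molino [M, pp. 202–205]; see also [LTh, §§2.1, 2.3, 3.3]). *Every $q\in M$ is the origin of a smooth chart with values in $\mathbb R^k\times\mathbb R^l$, where $k=\dim L_q$, in which the leaves locally coincide with the sets*
$$\mathbb R^k\times\{0\}\qquad\text{and}\qquad \mathbb R^k\times\lambda L'\quad(\lambda>0,\ L'\in\mathcal F').$$
*Here $\mathcal F'$ is a singular Riemannian foliation of the round unit sphere $S^{l-1}$.*

No metric property of this chart is needed.

## 2. Two lemmas

In Sections 2 and 3, $\mathcal F$ is any singular Riemannian foliation of a compact manifold $M$. Put
$$\Sigma_k=\{x:\dim L_x<k\},\qquad d_k=\min\{1,\,d(\cdot,\Sigma_k)\},\qquad \delta(x)=d_{\dim L_x}(x),$$
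with $d(\cdot,\emptyset)=\infty$. Each $d_k$ is $1$-Lipschitz, and $d_0=1$. The sets $\Sigma_k$ are closed, since linearly independent vector fields remain independent nearby. Thus $\delta(x)$, the truncated distance from $x$ to the leaves of smaller dimension, is positive.

**Lemma 3.** *There is a constant $C_0$ such that $(1+|A_x|)\,\delta(x)\le C_0$ for all $x\in M$.*

*Proof.* We use induction on $\dim M$, the case of dimension $0$ being trivial. By compactness it suffices to prove the bound near a given point $q$. Work in a small closed Euclidean ball $B$, of radius at most $1$, about the origin of the local model at $q$.

Let $A^0$ be the Euclidean second fundamental form of the leaves, and let $\Gamma$ denote the Christoffel symbols of $M$. Then $A(e,e)$ is the normal component, in the metric of $M$, of $A^0(e,e)+\Gamma(e,e)$. On $B$ the two metrics are comparable and $\Gamma$ is bounded. So there is a constant $b$ with
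$$1+|A_x|\le b\,(1+|A^0_x|),\qquad d(x,y)\le b\,|x-y|\qquad(x,y\in B).$$

If $\dim L_x=k$, then $A^0_x=0$ and the bound holds. Otherwise $x=(a,\lambda\theta)$, where $0<\lambda\le1$, $\theta\in S^{l-1}$ and $\dim L'_\theta>0$. Let primes denote quantities of $(S^{l-1},\mathcal F')$. Scaling gives $|A^0_x|\le(1+|A'_\theta|)/\lambda$, and hence
$$1+|A_x|\le \frac{2b}{\lambda}\,(1+|A'_\theta|).$$
The point $(a,0)$ and all points $(a,\lambda\omega)$ with $\dim L'_\omega<\dim L'_\theta$ lie in $B$, on leaves of smaller dimension than $L_x$. Therefore
$$\delta(x)\le b\,\lambda\,\delta'(\theta).$$
Multiplying, we get $(1+|A_x|)\,\delta(x)\le2b^2(1+|A'_\theta|)\,\delta'(\theta)$. This is bounded by the induction hypothesis for $S^{l-1}$. ∎

The next lemma says that a leaf attracts the higher-dimensional leaves that come within a fixed fraction of its radius of curvature.

**Lemma 4.** *There is $\eta=\eta(M)\in(0,1)$ with the following property. Let $v\in T_yM$ be normal to $L_y$, let $x=\exp_yv$, and suppose that*
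$$|v|\,(1+|A_y|)\le\eta,\qquad \dim L_x>\dim L_y .$$
*Then there is a smooth function $u$ near $x$ with*
$$u\ge d(\cdot,L_y)^2,\qquad u(x)=|v|^2,\qquad du(H_x)\le-1 .$$

*Proof.* Let $E$ be the normal exponential map of $L_y$. Identify the tangent spaces along the geodesic $s\mapsto E(sv)$, $0\le s\le1$, with $T_yM$ by parallel transport. Write $w=w^\top+w^\perp$ for the splitting of $w\in T_yM$ into parts tangent and normal to $L_y$.

The normal connection identifies the tangent space of the normal bundle at $v$ with $T_yM$. Then $dE_v(w)=J_w(1)$, where $J_w$ is the Jacobi field with
$$J_w(0)=w^\top,\qquad J_w'(0)=w^\perp-S_vw^\top,$$
and $S_v$ is the shape operator of $L_y$. We have $\|S_v\|\le|v||A_y|\le\eta$, and the Jacobi equation gives $|J_w''|\le\eta^2\|R\|_\infty|J_w|$. By Gronwall's inequality $J_w=O(|w|)$ on $[0,1]$, so integration yields
$$J_w(1)=w+O(\eta|w|),\qquad J_w'(1)=w^\perp+O(\eta|w|).\tag{1}$$
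All implied constants depend only on $M$.

For small $\eta$, (1) shows that $dE_v$ is invertible. Take the local inverse of $E$ that sends $x$ to $v$, and put $u=|E^{-1}|^2$. The first two properties of $u$ are immediate. By the Gauss lemma, for $\xi$ near $v$,
$$\nabla u\,(E(\xi))=2\,\frac{d}{ds}\Big|_{s=1}E(s\xi).\tag{2}$$
The geodesics $s\mapsto E(s\xi)$ are perpendicular to $L_y$, so $\nabla u$ is everywhere perpendicular to the leaves.

Differentiating (2) in $\xi$ gives $\nabla_{J_w(1)}\nabla u=2J'_w(1)$. By (1), therefore, $\nabla_e\nabla u=2e^\perp+O(\eta|e|)$ for all $e\in T_xM$. Let $e_1,\dots,e_m$ be an orthonormal basis of $T_xL_x$. Since $\nabla u$ is a normal field along $L_x$,
$$du(H_x)=-\sum_i\langle\nabla_{e_i}\nabla u,e_i\rangle=-2\Big(m-\sum_i|e_i^\top|^2\Big)+O(\eta).$$
The sum $\sum_i|e_i^\top|^2$ is at most the trace of the projection onto $T_yL_y$, which is $\dim L_y\le m-1$. Hence $du(H_x)\le-2+O(\eta)\le-1$ for small $\eta$. ∎

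## 3. Proof of Theorem 2

Let $m=\dim L_{c(t)}$ and $K=1+C_0/\eta$. Define
$$\rho=\min_{0\le k\le m}K^kd_k,\qquad f(t)=\rho(c(t))^2 .$$
The function $f$ is continuous and positive. We claim that its upper right Dini derivative satisfies
$$D^+f(t)\le-1\qquad\text{whenever } f(t)<1.\tag{3}$$

Suppose $f(t)<1$. Put $x=c(t)$, let $k$ attain the minimum defining $\rho(x)$, and put $r=d_k(x)$. Then $0<r<1$, so $k\ge1$ and there is a point $y\in\Sigma_k$ nearest to $x$, at distance $r$. Write $x=\exp_yv$ with $|v|=r$. Since $L_y\subset\Sigma_k$, the vector $v$ is normal to $L_y$.

The choice of $k$ gives $d_{k-1}(x)\ge Kr$, and so
$$d_{k-1}(y)\ge(K-1)r>0.$$
Thus $y\in\Sigma_k\setminus\Sigma_{k-1}$. This means that $\dim L_y=k-1<m$, and hence $\delta(y)=d_{k-1}(y)$. By Lemma 3,
$$|v|\,(1+|A_y|)\le\frac{C_0\,r}{(K-1)r}=\eta .$$

Let $u$ be the function given by Lemma 4. Near $x$ we have
$$\rho^2\le K^{2k}d(\cdot,L_y)^2\le K^{2k}u,$$
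with equality at $x$. Therefore $D^+f(t)\le K^{2k}du(H_x)\le-1$, which proves (3).

If $f(t)<1$, then by (3) the function $f$ stays below $1$ afterwards, and $0<f(s)\le f(t)-(s-t)$ for all $s\in[t,T)$. Hence $T-t\le f(t)$. So for every $t$, using Lemma 3 once more,
$$\min\{1,T-t\}\le f(t)\le K^{2m}\,\delta(c(t))^2\le\frac{K^{2m}C_0^2}{(1+|A_{c(t)}|)^2}.$$
The theorem follows with $C=K^{2\dim M}C_0^2$. ∎

## 4. Proof of Theorem 1

We first recall why compact leaves are equidistant. A shortest geodesic from a point $x$ to a compact leaf $N$ is perpendicular to $N$, hence to $L_x$. By the first variation formula, $d(\cdot,N)$ is nonincreasing along every curve in a leaf, so it is constant on leaves. Consequently the Hausdorff distance between compact leaves $L$ and $N$ satisfies
$$d_{\rm Haus}(L,N)\le d(x,y)\qquad\text{for all }x\in L,\ y\in N.\tag{4}$$

Let $m=\dim L_0$, and let $\Phi_t$ be the local flow of the smooth vector field $H$ on $M_{\rm reg}$. Let $\tau>0$ be the supremum of the times for which $\Phi_t$ is defined on all of the compact set $L_0$. Since $H$ is basic, $\Phi_t$ preserves the tangent distribution of the foliation. For $t<\tau$, the image $\Phi_t(L_0)$ is thus a compact connected $m$-dimensional integral manifold, that is, a regular leaf. It follows that $\Phi_t|_{L_0}$ is a mean curvature flow. By uniqueness, $\tau\le T$ and $\varphi_t=\Phi_t|_{L_0}$ for $t<\tau$. If $\tau=\infty$, we are done.

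Suppose $\tau<\infty$. Applying Theorem 2 to the curves $t\mapsto\varphi_t(p)$ on $[0,\tau)$ gives
$$(\tau-t)\max_{L(t)}|A|^2\le C\qquad\text{when }0<\tau-t\le1.\tag{5}$$
Hence $|\partial_t\varphi_t|\le m\sqrt{C/(\tau-t)}$ near $\tau$. This is integrable, so $\varphi_t$ converges uniformly to a continuous map $\psi$ as $t\to\tau$. Fix $p\in L_0$ and let $N$ be the leaf through $\psi(p)$. By (4),
$$d_{\rm Haus}(L(t),N)\le d(\varphi_t(p),\psi(p))\longrightarrow0 .$$
In particular $\psi(L_0)=N$.

If $N$ were regular, the trajectories starting on $L_0$ would stay in a compact subset of $M_{\rm reg}$ up to time $\tau$. Then $\Phi_t$ would be defined on $L_0$ beyond $\tau$, contrary to the definition of $\tau$. So $N$ is singular.

Finally $T=\tau$, since otherwise $\varphi_\tau=\psi$ would immerse $L_0$ into the lower-dimensional manifold $N$. This proves (a). It also proves (b), with $L_T=N$ and the type I bound (5). ∎

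## 5. Two complements

**Noncompact ambient spaces.** As in [AR, Remark 1.2], it is enough that $M$ be complete and that the flow stay in a bounded set $Z$. Indeed, Section 3 uses the two lemmas only within the closed $1$-neighbourhood of $Z$, which is compact. The proof of Lemma 3 gives a bound on every compact set, since the induction hypothesis is applied only to spheres. Lemma 4 needs a curvature bound only along the geodesic from $y$ to $x$. The constant $C$ then also depends on $Z$.

**Singular and non-closed leaves.** On a compact manifold, Theorem 2 applies to the trajectories of any mean curvature flow that moves through leaves, whether regular or singular, closed or not. If $T<\infty$, such a flow satisfies the type I bound, and its parametrizations converge uniformly by integration, as above. For non-closed regular leaves, [ACG, §5] obtains the type I property and convergence of trajectories under the assumption that all infinitesimal foliations have compact leaves. That assumption is therefore unnecessary.

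## References

[ACG] M. M. Alexandrino, L. F. Cavenaghi and I. Gonçalves, *On mean curvature flow of singular Riemannian foliations: noncompact cases*, Differential Geom. Appl. 72 (2020), 101664. arXiv:1909.04201.

[AR] M. M. Alexandrino and M. Radeschi, *Mean curvature flow of singular Riemannian foliations*, J. Geom. Anal. 26 (2016), 2204–2220. arXiv:1408.5433.

[K] N. Koike, *Collapse of the mean curvature flow for equifocal submanifolds*, Asian J. Math. 15 (2011), 101–128.

[LTe] X. Liu and C.-L. Terng, *The mean curvature flow for isoparametric submanifolds*, Duke Math. J. 147 (2009), 157–179. arXiv:0706.3550.

[LTh] A. Lytchak and G. Thorbergsson, *Curvature explosion in quotients and applications*, J. Differential Geom. 85 (2010), 117–139. arXiv:0709.2607.

[M] P. Molino, *Riemannian Foliations*, Progress in Mathematics 73, Birkhäuser, 1988.

[P] T. Pacini, *Mean curvature flow, orbits, moment maps*, Trans. Amer. Math. Soc. 355 (2003), 3343–3357.

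[S] K. Smoczyk, *Mean curvature flow in higher codimension: introduction and survey*, in Global Differential Geometry, Springer Proc. Math. 17 (2012), 231–274.

Section and statement numbers for [ACG], [AR] and [LTh] refer to the arXiv versions.
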